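\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newtheorem*{theorem a*}{Theorem A}
\newtheorem*{theorem b*}{Theorem B}
\newtheorem*{theorem c*}{Theorem C}

\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dh}{\widehat{D}}

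\begin{document}

\title{Dualizability of derived categories of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally compact Hausdorff space and $R$ a commutative ring. We show that the derived category of sheaves of $R$-modules on $X$ is dualizable if and only if every sheaf on $X$ with values in $D(R)$ is hypercomplete. Its left completion is dualizable if and only if every compact subspace of $X$ has finite cohomological dimension over $R$. Both fail for the Hilbert cube, whose derived category receives no non-zero strongly continuous functor from a dualizable category.
\end{abstract}

\maketitle

\section{Introduction}

Dualizable stable $\infty$-categories were studied by Lurie \cite{SAG} and by Gaitsgory and Rozenblyum \cite{GR} as a generalisation of compactly generated ones. Recently, Efimov \cite{Ef} extended algebraic $K$-theory and all other localising invariants to this class (see also \cite{KNP}). One of the main sources of examples is topology. Neeman \cite{N1} proved that the derived category of sheaves on a connected non-compact manifold has no non-zero compact object, and Harr \cite{Har} described the compact sheaves on more general spaces. Nevertheless the category $\Shv(X;R)$ of sheaves with values in $D(R)$ is dualizable for every locally compact Hausdorff space $X$ \cite{SAG, Ef}.

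There are two other categories which are used as the unbounded derived category of $X$. The first is the classical one, the derived category $D(X,R)$ of the abelian category of sheaves of $R$-modules, studied by Spaltenstein \cite{Sp}. It is the quotient of $\Shv(X;R)$ by the objects whose stalks vanish. The second is its left completion $\Dh(X,R)$, which satisfies descent for proper surjections (see Haine \cite{Hai}). We have functors
\[
\Shv(X;R)\longrightarrow D(X,R)\longrightarrow \Dh(X,R).
\]
They are equivalences if $X$ is paracompact of finite covering dimension. Lurie showed that the first one is not an equivalence for the Hilbert cube \cite[Counterexample 6.5.4.8]{HTT}.

This leads to the following problem. For which locally compact Hausdorff spaces are $D(X,R)$ and $\Dh(X,R)$ dualizable? Passing to a proper quotient, or to a left completion, often does preserve dualizability. For instance, $p$-complete spectra form a dualizable category, and so does $D(kG)$ for a finite group $G$ and a field $k$, which is the left completion of the homotopy category of injective $kG$-modules. Clausen and Mathew \cite{CM} found conditions under which hypercompletion is a smashing localisation, and such localisations preserve dualizability. To our knowledge, no locally compact Hausdorff space was known for which either category fails to be dualizable.

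We solve the problem for both categories. Each of them is dualizable only when it coincides with $\Shv(X;R)$.

\begin{theorem a*}$($Theorem \ref{mA}$)$
Let $X$ be a locally compact Hausdorff space and $R$ a commutative ring. The following are equivalent.
\begin{itemize}
\item[(1)] $D(X,R)$ is dualizable.
\item[(2)] $\Shv(X;R)\rightarrow D(X,R)$ is an equivalence.
\item[(3)] $R\Gamma(K,-):D(K,R)\rightarrow D(R)$ preserves direct sums for every compact $K\subseteq X$.
\end{itemize}
\end{theorem a*}

\begin{theorem b*}$($Theorems \ref{mB} and \ref{mT}$)$
Let $X$ be a locally compact Hausdorff space and $R$ a commutative ring. The following are equivalent.
\begin{itemize}
\item[(1)] $\Dh(X,R)$ is dualizable.
\item[(2)] Every compact subspace of $X$ has finite cohomological dimension over $R$.
\item[(3)] $\Shv(X;R)\rightarrow \Dh(X,R)$ is an equivalence.
\end{itemize}
For $R=\mathbb{Z}$ they hold if and only if the Postnikov completion of the $\infty$-topos $\Shv(X)$ is exponentiable.
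\end{theorem b*}

A recent preprint of He \cite{He} states that the left completion is dualizable for every locally compact Hausdorff space. Theorem B shows that this statement needs a hypothesis on the dimension. We also treat coefficients in a commutative ring spectrum, where the category of hypersheaves is dualizable exactly when hypercompletion is smashing (Theorem \ref{smash}). For the Hilbert cube we prove a much stronger form of non-dualizability.

\begin{theorem c*}$($Theorem \ref{mC}$)$
Let $Q=[0,1]^{\mathbb{N}}$ and let $R$ be a non-zero commutative ring. Every strongly continuous functor from a dualizable category to $D(Q,R)$ is zero. In particular $D(Q,R)$ is not dualizable and has no non-zero compact object.
\end{theorem c*}

Section 2 collects the definitions and the known results on dualizable categories and sheaves that we use. In Section 3 we attach a sheaf, its categorical dimension, to a dualizable algebra over $\Shv(X;R)$. We show that for the two completions this sheaf is invertible after hypercompletion and annihilates all objects with vanishing stalks. In Section 4 we deduce Theorems A and B, and Section 5 is devoted to the Hilbert cube.

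\subsection{Notation}
The word category means $\infty$-category, and $X$ always denotes a locally compact Hausdorff space. A functor between presentable stable categories is {\em continuous} if it preserves colimits, and {\em strongly continuous} if its right adjoint is continuous as well. We grade $t$-structures homologically and write $\one$ for a monoidal unit.

\section{Preliminaries}

All the material of this section is known. We refer to \cite{HTT, SAG, GR, KNP, Vo} for details.

\subsection{Dualizable and rigid categories}
Let $\mathrm{Pr}$ be the category of presentable stable categories and continuous functors, with Lurie's tensor product. A category is {\em dualizable} if it is a dualizable object of $\mathrm{Pr}$. Dualizable categories are closed under tensor products and under retracts in $\mathrm{Pr}$. For a commutative algebra $\C$ in $\mathrm{Pr}$, we write $\Fun_{\C}$ for the category of continuous $\C$-linear functors between $\C$-modules.

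\begin{definition}$($\cite[Chapter 1, Section 9]{GR}$)$
A commutative algebra $\C$ in $\mathrm{Pr}$ is {\em rigid} if $\one$ is compact and the right adjoint of $\C\otimes\C\rightarrow\C$ is continuous and $\C\otimes\C$-linear.
\end{definition}

\begin{proposition}$($\cite[Chapter 1, Sections 9.3 and 9.4]{GR}$)$\label{rig}
Let $\C$ be rigid and $\M$ a $\C$-module.
\begin{itemize}
\item[(i)] $\M$ is dualizable as a $\C$-module if and only if it is dualizable in $\mathrm{Pr}$.
\item[(ii)] The action $\C\otimes\M\rightarrow\M$ is strongly continuous.
\item[(iii)] The right adjoint of a strongly continuous $\C$-linear functor is $\C$-linear.
\end{itemize}
\end{proposition}

\subsection{Sheaves and hypersheaves}
Let $R$ be a commutative ring spectrum and let $\C_X=\Shv(X;R)$ be the category of sheaves on $X$ with values in $\Mod_R$. For a compact subset $K\subseteq X$ put $\Gamma(K,F)=\Gamma(K,F|_K)$.

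\begin{proposition}$($\cite[Section 7.3]{HTT}, \cite{Ef, KNP, Ra, Vo}$)$\label{facts}
\begin{itemize}
\item[(i)] $\C_X$ is dualizable. If $X$ is compact, then $\C_X$ is rigid.
\item[(ii)] For a proper map $p$ of locally compact Hausdorff spaces, $p_*$ is continuous and satisfies base change and the projection formula.
\item[(iii)] For $K$ compact and $U$ open we have
\[
\Gamma(K,F)\simeq\colim_{V\supseteq K}F(V),\qquad F(U)\simeq\lim_{K'\subseteq U}\Gamma(K',F),
\]
where $V$ runs over open sets and $K'$ over compact sets. Hence the functors $\Gamma(K,-)$ are jointly conservative. They preserve filtered colimits. These statements also hold for sheaves of spaces.
\end{itemize}
\end{proposition}

Let $\N_X\subseteq\C_X$ be the subcategory of objects all of whose stalks vanish. It is a localising tensor ideal. A sheaf $F$ is {\em hypercomplete} if $\Map(N,F)$ is contractible for every $N\in\N_X$, or equivalently if the internal Hom from every such $N$ to $F$ vanishes. The hypercomplete sheaves form a category
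\[
\Hy_X\simeq\C_X/\N_X,
\]
and we write $L:\C_X\rightarrow\C_X$ for the corresponding localisation. A morphism is inverted by $L$ if and only if it is an equivalence on stalks. The functor $L$ is called {\em smashing} if $L\simeq L\one\otimes-$.

Restriction to an open subset and extension by zero both preserve objects with vanishing stalks. It follows that hypercompleteness is a local property and that $L$ commutes with restriction to open subsets. Since $\Hy_X$ is a quotient by a tensor ideal, it is a commutative $\C_X$-algebra with
\begin{equation}\label{idem}
\Hy_X\otimes_{\C_X}\Hy_X\simeq\Hy_X.
\end{equation}

\subsection{Derived categories and left completions}
Now let $R$ be an ordinary commutative ring. Then $\C_X$ has a right complete $t$-structure whose heart is the category of sheaves of $R$-modules, and $\N_X=\bigcap_n(\C_X)_{\geq n}$. The connective part is generated under colimits by the sheaves $R_U$, the extensions by zero of constant sheaves on open subsets. Every object of $(\C_X)_{\leq n}$ is hypercomplete, so in particular $L\one\simeq\one$. We have $\Hy_X\simeq D(X,R)$ by \cite[Section 2.1.2]{SAG}.

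The {\em left completion} $\Dh(X,R)$ is the stabilisation of
\[
\Dh(X,R)_{\geq0}=\lim_n\tau_{\leq n}\big((\C_X)_{\geq0}\big)
\]
(see \cite[Section C.3.6]{SAG}). This is a limit of presentably symmetric monoidal categories, so $\Dh(X,R)$ is a commutative $\C_X$-algebra. The functor $\C_X\rightarrow\Dh(X,R)$ is $t$-exact and has kernel $\N_X$. Every object of $\Dh(X,R)$ is the limit of its Postnikov tower.

\begin{definition}
The {\em cohomological dimension} $\dim_RK$ of a compact Hausdorff space $K$ is the supremum of the integers $i$ such that $H^i(K,M)\neq0$ for some sheaf of $R$-modules $M$.
\end{definition}

Pushing sheaves forward shows that $\dim_RK'\leq\dim_RK$ for $K'\subseteq K$ closed. If $S$ is a profinite set, then taking global sections gives a $t$-exact equivalence $\C_S\simeq D(C(S,R))$, where $C(S,R)$ is the ring of locally constant functions. In particular $\C_S$ is left complete.

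\begin{remark}\label{retract}
Let $i:K\rightarrow X$ be the inclusion of a closed subset. The functors $i^*$ and $i_*$ are continuous and preserve objects with vanishing stalks, and $i^*i_*\simeq\mathrm{id}$. For an ordinary ring they are also $t$-exact. Hence $\Hy_K$ is a retract of $\Hy_X$ in $\mathrm{Pr}$, and $\Dh(K,R)$ is a retract of $\Dh(X,R)$. So dualizability of either category passes to closed subsets.
\end{remark}

\section{A trace with values in sheaves}

We first extract a sheaf from the hypothesis of dualizability. In the next two lemmas $R$ is a commutative ring spectrum.

\begin{lemma}\label{trace}
Let $X$ be compact, and let $u:\C_X\rightarrow\E$ be a morphism of commutative algebras in $\mathrm{Pr}$ with $\E$ dualizable. There is a continuous $\C_X$-linear functor $\Phi:\E\rightarrow\C_X$ such that $e=\Phi(\one)$ has the following properties.
\begin{itemize}
\item[(i)] $\Phi u\simeq e\otimes-$. In particular $e\otimes N\simeq0$ whenever $u(N)\simeq0$.
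\item[(ii)] If $v:\C_X\rightarrow\C'$ is a commutative $\C_X$-algebra such that $\C'\rightarrow\C'\otimes_{\C_X}\E$ is an equivalence, then $v(e)\simeq\one$.
\end{itemize}
\end{lemma}
\begin{proof}
By Propositions \ref{facts}(i) and \ref{rig}(i), the $\C_X$-module $\E$ has a dual $\E^\vee$. Let $\Phi$ be the composition
\[
\E\longrightarrow\Fun_{\C_X}(\E,\E)\simeq\E^\vee\otimes_{\C_X}\E\overset{\mathrm{ev}}{\longrightarrow}\C_X,
\]
where the first functor sends $E$ to $E\otimes-$. It is continuous and $\C_X$-linear, which gives (i).

The first functor sends $\one$ to the identity. So $e$ is the dimension of $\E$ in the symmetric monoidal category of $\C_X$-modules. The functor $\C'\otimes_{\C_X}-$ is symmetric monoidal, and therefore $v(e)$ is the dimension of the $\C'$-module $\C'\otimes_{\C_X}\E$. Under the hypothesis of (ii) this module is the unit, whose dimension is $\one$.
\end{proof}

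Since $e$ is not obtained from an adjunction, it need not come with a morphism from the unit. The following lemma produces one locally.

\begin{lemma}\label{key}
Let $e\in\C_X$ satisfy $e\otimes\N_X=0$, and let $\lambda:e\rightarrow L\one$ be an equivalence on stalks. Then $\lambda$ is an equivalence and $L$ is smashing.
\end{lemma}
\begin{proof}
Suppose first that there is a morphism $s:\one\rightarrow e$ with cofibre in $\N_X$. We claim that $e\otimes F$ is then hypercomplete for every $F$. The morphism
\[
s\otimes\mathrm{id}:e\otimes F\longrightarrow e\otimes e\otimes F
\]
is an equivalence, because $e$ annihilates the cofibre of $s$. For $N\in\N_X$ and $\alpha:N\rightarrow e\otimes F$ we have
\[
(s\otimes\mathrm{id})\circ\alpha\simeq(\mathrm{id}_e\otimes\alpha)\circ(s\otimes\mathrm{id}_N).
\]
The right-hand side factors through $e\otimes N\simeq0$, so $\alpha$ is null. Since $\N_X$ is closed under shifts, the claim follows.

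In general, let $\eta:\one\rightarrow L\one$ be the unit and let $x\in X$. Stalks are filtered colimits of sections and $\lambda_x$ is an equivalence. Hence there are an open neighbourhood $j:U\rightarrow X$ of $x$ and a morphism $s:\one\rightarrow e|_U$ with $\lambda s\simeq\eta|_U$. As $\lambda$ and $\eta$ are equivalences on all stalks, the cofibre of $s$ lies in $\N_U$. For $N\in\N_U$ we have $e|_U\otimes N\simeq j^*(e\otimes j_!N)\simeq0$. By the claim, applied on $U$, the sheaf $e|_U$ is hypercomplete.

Thus $e$ is hypercomplete, and so $\lambda$ is an equivalence. We can now apply the claim on $X$ to $\eta$. It shows that $L\one\otimes F$ is hypercomplete for every $F$. Since $F\rightarrow L\one\otimes F$ is an equivalence on stalks, we obtain $LF\simeq L\one\otimes F$.
\end{proof}

The left completion is not a quotient of $\C_X$ in general, so we cannot use \eqref{idem} for it. Instead we pass to a profinite cover, as in \cite{Hai}. For the rest of this section $R$ is an ordinary commutative ring and $X$ is compact. Choose a continuous surjection $p:S\rightarrow X$ from a profinite set, for example from the Stone--\v{C}ech compactification of the underlying set of $X$. Put $A=p_*\one$ and $S_x=p^{-1}(x)$.

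\begin{lemma}\label{cover}
\begin{itemize}
\item[(i)] $A$ lies in the heart of $\C_X$. Each stalk $A_x$ is a flat $R$-algebra with an $R$-algebra homomorphism $A_x\rightarrow R$. In particular it is faithfully flat.
\item[(ii)] The functor $\Mod_A(\C_X)\rightarrow\Mod_A(\C_X)\otimes_{\C_X}\Dh(X,R)$ is an equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
By proper base change, $(p_*G)_x\simeq\Gamma(S_x,G)$ for $G\in\C_S$, and $S_x$ is a non-empty profinite set. Hence $A_x=C(S_x,R)$, which is a filtered colimit of free $R$-modules. Evaluation at a point of $S_x$ gives the homomorphism in (i).

The functor $\Gamma(S_x,-)$ is $t$-exact and conservative, and $\N_S=0$. So the same formula shows that $p_*$ is $t$-exact and conservative. It is also continuous and satisfies the projection formula. By the Barr--Beck--Lurie theorem, in the form of \cite[Proposition 5.29]{MNN}, we have $\C_S\simeq\Mod_A(\C_X)$. This restricts to an equivalence $(\C_S)_{\geq0}\simeq\Mod_A((\C_X)_{\geq0})$. Since $\C_S$ is left complete,
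\begin{align*}
\Mod_A\big(\Dh(X,R)_{\geq0}\big)&\simeq\lim_n\Mod_A\big(\tau_{\leq n}(\C_X)_{\geq0}\big)\\
&\simeq\lim_n\tau_{\leq n}\Mod_A\big((\C_X)_{\geq0}\big)\simeq\Mod_A\big((\C_X)_{\geq0}\big).
\end{align*}
After stabilising we get $\Mod_A(\C_X)\simeq\Mod_A(\Dh(X,R))$, which is (ii).
\end{proof}

\begin{proposition}\label{split}
Let $X$ be compact and suppose that $\Dh(X,R)$ is dualizable. Then $u:\C_X\rightarrow\Dh(X,R)$ has a continuous left inverse.
\end{proposition}
\begin{proof}
Let $\Phi$ and $e$ be as in Lemma \ref{trace}. Then $e\otimes\N_X=0$, and by Lemma \ref{cover}(ii) there is an equivalence of $A$-modules $A\otimes e\simeq A$. By faithful flatness, $\pi_ie=0$ for $i\neq0$. Moreover $\mathcal{L}=\pi_0e$ satisfies $A\otimes\mathcal{L}\cong A$.

We show that $\mathcal{L}$ is locally free of rank one. Base change along $A_x\rightarrow R$ gives $\mathcal{L}_x\cong R$. Let $s$ be a section of $\mathcal{L}$ near $x$ whose germ is a basis. The morphism $A\otimes s:A\rightarrow A\otimes\mathcal{L}\cong A$ is multiplication by a section of $A$. The germ of this section at $x$ is a unit, so the section is a unit near $x$. By faithful flatness, $s$ is an isomorphism near $x$. Therefore $\mathcal{L}$ is invertible in $\C_X$.

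The sheaf $\tau_{\leq-1}e$ is hypercomplete and has vanishing stalks, so it is zero. Hence truncation gives a morphism $e\rightarrow\mathcal{L}$, which is an equivalence on stalks. We apply Lemma \ref{key} to $\mathcal{L}^{-1}\otimes e\rightarrow\one\simeq L\one$ and obtain $\mathcal{L}^{-1}\otimes e\simeq\one$. By Lemma \ref{trace}(i), the functor $\mathcal{L}^{-1}\otimes\Phi(-)$ is a left inverse of $u$.
\end{proof}

\section{The main theorems}

We begin with hypersheaves, for which the coefficients may be arbitrary.

\begin{theorem}\label{smash}
Let $R$ be a commutative ring spectrum. Then $\Hy_X$ is dualizable if and only if $L$ is smashing.
\end{theorem}
\begin{proof}
If $L$ is smashing, then the inclusion $\Hy_X\rightarrow\C_X$ is continuous. So $\Hy_X$ is a retract of $\C_X$ in $\mathrm{Pr}$ and is dualizable.

Conversely, suppose that $\Hy_X$ is dualizable, and assume first that $X$ is compact. Apply Lemma \ref{trace} with $\E=\Hy_X$. By part (i), $e\otimes\N_X=0$. By part (ii) with $\C'=\Hy_X$ and by \eqref{idem}, we have $Le\simeq L\one$. Hence there is a morphism $e\rightarrow L\one$ which is an equivalence on stalks, and $L$ is smashing by Lemma \ref{key}.

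Now let $X$ be arbitrary, let $K\subseteq X$ be compact with interior $U$, and let $N\in\N_X$. By Remark \ref{retract} and the compact case, the hypercompletion $L_K$ of $\C_K$ is smashing. Since hypercompletion commutes with restriction to open subsets,
\[
(L\one\otimes N)|_U\simeq(L_K\one\otimes N|_K)|_U\simeq0.
\]
Such sets $U$ cover $X$, so $L\one\otimes\N_X=0$. Lemma \ref{key} with $e=L\one$ completes the proof.
\end{proof}

From now on $R$ is an ordinary commutative ring.

\begin{theorem}\label{mA}
The following are equivalent.
\begin{itemize}
\item[(1)] $D(X,R)$ is dualizable.
\item[(2)] $\C_X\rightarrow D(X,R)$ is an equivalence, that is, $\N_X=0$.
\item[(3)] $R\Gamma(K,-):D(K,R)\rightarrow D(R)$ preserves direct sums for every compact $K\subseteq X$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $L\one\simeq\one$, the functor $L$ is smashing if and only if it is the identity. So (1) and (2) are equivalent by Theorem \ref{smash}.

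Assume (2). Pushforward embeds $\N_K$ in $\N_X$, so $D(K,R)\simeq\C_K$. Then (3) follows from Proposition \ref{facts}(iii).

Assume (3), and let $K\subseteq X$ be compact. The natural transformation $\Gamma(K,F)\rightarrow\Gamma(K,L_KF)$ is a transformation between continuous functors of $F\in\C_K$. It is an equivalence on the generators $R_U$, as these are hypercomplete. Hence it is an equivalence for all $F$. It follows that $\Gamma(K,N)\simeq0$ for all $N\in\N_X$ and all $K$, and so $\N_X=0$ by Proposition \ref{facts}(iii).
\end{proof}

We turn to the left completion. Call an open subset of $X$ {\em small} if it is $\sigma$-compact and relatively compact. Every compact subset of $X$ has a basis of small neighbourhoods. The next proposition is a form of the usual convergence argument for Postnikov towers. We include the proof because hypercompleteness is not assumed.

\begin{proposition}\label{finite}
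Suppose that $\dim_RK<\infty$ for every compact $K\subseteq X$.
\begin{itemize}
\item[(i)] Let $U$ be a small open set contained in a compact set $K$ with $\dim_RK\leq d$. Then $F(U)\in D(R)_{\geq m-d-1}$ for every $F\in(\C_X)_{\geq m}$.
\item[(ii)] The functor $u:\C_X\rightarrow\Dh(X,R)$ is an equivalence.
\end{itemize}
\end{proposition}
\begin{proof}
Let $K'\subseteq K$ be compact. The objects $F\in\C_X$ with $\Gamma(K',F)\in D(R)_{\geq-d}$ are closed under colimits, because $\Gamma(K',-)$ is continuous. They include the sheaves $R_V$, and hence all connective objects. Write $U$ as an increasing union of compact sets $K_j$, each contained in the interior of the next. Then $F(U)\simeq\lim_j\Gamma(K_j,F)$. A sequential limit lowers connectivity by at most one, and (i) follows.

The bound on $\Gamma(K',-)$ also shows that this functor vanishes on $\N_X$. So $\N_X=0$ and $u$ is conservative.

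An object of $\Dh(X,R)$ is a tower $(F_n)$ in $\C_X$ with $F_n\simeq\tau_{\leq n}F_{n+1}$. The right adjoint of $u$ sends it to $F=\lim_nF_n$. The fibre of $F\rightarrow F_m$ is $\lim_{n\geq m}\tau_{\geq m+1}F_n$. By (i), its sections over a small open set $U\subseteq K$ lie in $D(R)_{\geq m-d-1}$. So at each interior point of $K$, the morphism $F\rightarrow F_m$ induces an isomorphism on the stalk of $\pi_i$ for $i<m-d-1$. Letting $m$ grow, we find that $\tau_{\leq n}F\simeq F_n$ for all $n$. Thus the counit of the adjunction is an equivalence. Since $u$ is conservative, (ii) follows.
\end{proof}

The comparison of a sum with a product in the following proof is the one used by Neeman in \cite{N2}.

\begin{theorem}\label{mB}
The following are equivalent.
\begin{itemize}
\item[(1)] $\Dh(X,R)$ is dualizable.
\item[(2)] $\dim_RK<\infty$ for every compact $K\subseteq X$.
\item[(3)] $\C_X\rightarrow\Dh(X,R)$ is an equivalence.
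\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{finite} gives $(2)\Rightarrow(3)$, and Proposition \ref{facts}(i) gives $(3)\Rightarrow(1)$. For $(1)\Rightarrow(2)$ we may assume that $X$ is compact, by Remark \ref{retract}. Proposition \ref{split} provides a continuous functor $\Psi:\Dh(X,R)\rightarrow\C_X$ with $\Psi u\simeq\mathrm{id}$.

Suppose that $\dim_RX=\infty$. Then there are integers $m_1<m_2<\cdots$, sheaves of $R$-modules $M_i$ and non-zero morphisms $\alpha_i:\one\rightarrow M_i[m_i]$ in $\C_X$. Put
\[
P=\bigoplus_iu(M_i)[m_i]\in\Dh(X,R).
\]
The truncation $\tau_{\leq n}P$ is the finite sum of the terms with $m_i\leq n$. Since $P\simeq\lim_n\tau_{\leq n}P$, the object $P$ is also the product of the $u(M_i)[m_i]$. Hence there is a morphism $\alpha:\one\rightarrow P$ with components $u(\alpha_i)$. Applying $\Psi$, we obtain a morphism
\[
\Psi(\alpha):\one\longrightarrow\bigoplus_iM_i[m_i]
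\]
in $\C_X$ with components $\alpha_i$. But $\one$ is compact in $\C_X$, so almost all components vanish. This is a contradiction.
\end{proof}

\begin{remark}
The conditions of Theorem \ref{mB} are strictly stronger than those of Theorem \ref{mA}. Let $R\neq0$ and let $X$ be the one-point compactification of $\coprod_n[0,1]^n$. An object of $\N_X$ vanishes on every cube, by Proposition \ref{finite}. It is therefore a skyscraper sheaf at infinity with zero stalk. So $D(X,R)$ is dualizable. On the other hand $\dim_RX=\infty$, so $\Dh(X,R)$ is not.
\end{remark}

Finally we pass to sheaves of spaces. Let $\X=\Shv(X)$, let $\X^{\mathrm{hyp}}$ be its hypercompletion, and let $\X^{\mathrm{post}}=\lim_n\tau_{\leq n}\X$ be its Postnikov completion, which is an $\infty$-topos by \cite[Section A.7.2]{SAG}. We use three results of Anel and Lejay \cite{AL} and Lurie \cite[Section 21.1]{SAG}. An $\infty$-topos is exponentiable if and only if it is a retract of a compactly generated category through functors preserving filtered colimits. The stabilisation of an exponentiable $\infty$-topos is dualizable. The $\infty$-topos $\X$ is exponentiable.

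\begin{theorem}\label{mT}
\begin{itemize}
\item[(i)] If $\X^{\mathrm{hyp}}$ is exponentiable, or if the category of hypersheaves of spectra on $X$ is dualizable, then $\Shv(X;\mathbb{Z})\simeq D(X,\mathbb{Z})$.
\item[(ii)] $\X^{\mathrm{post}}$ is exponentiable if and only if $\dim_{\mathbb{Z}}K<\infty$ for every compact $K\subseteq X$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) In both cases $\X^{\mathrm{hyp}}\otimes\Sp$ is dualizable. Hence so is its tensor product with $D(\mathbb{Z})$, which is $D(X,\mathbb{Z})$. Now apply Theorem \ref{mA}.

(ii) For a presentable category $\mathcal{Y}$, the category $\mathcal{Y}\otimes D(\mathbb{Z})_{\geq0}$ consists of the finite product preserving functors to $\mathcal{Y}$ from the opposite of the category of finitely generated free abelian groups. The truncation functors of $\X$ preserve finite products. Therefore
\[
\X^{\mathrm{post}}\otimes D(\mathbb{Z})_{\geq0}\simeq\lim_n\big(\tau_{\leq n}\X\otimes D(\mathbb{Z})_{\geq0}\big)\simeq\Dh(X,\mathbb{Z})_{\geq0}.
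\]
If $\X^{\mathrm{post}}$ is exponentiable, it follows that $\Dh(X,\mathbb{Z})$ is dualizable, and Theorem \ref{mB} applies.

Conversely, assume that all compact subsets have finite cohomological dimension over $\mathbb{Z}$. The functor $\X\rightarrow\X^{\mathrm{post}}$ has a right adjoint $\rho$, which sends a tower $F=(F_n)$ to $\lim_nF_n$. It suffices to show that $\rho$ is a section of this functor and preserves filtered colimits.

Let $K$ be compact with $\dim_{\mathbb{Z}}K\leq d$, and let $U\subseteq K$ be a small open subset of $X$. By Proposition \ref{finite}(i), we have $H^i(U,M)=0$ for $i>d+1$ and every sheaf of abelian groups $M$ on $U$. Let $n\geq\max(d,1)$. The fibre of $F_{n+1}(U)\rightarrow F_n(U)$ over any point is the space of sections of an $(n+1)$-gerbe on $U$, banded by some such $M$. By \cite[Section 7.2.2]{HTT}, this space is non-empty because $H^{n+2}(U,M)=0$, and its $i$-th homotopy group is $H^{n+1-i}(U,M)$. So the map is $(n-d)$-connective, and hence $(\rho F)(U)\rightarrow F_n(U)$ is $(n-d-1)$-connective.

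Let $K'$ be a compact subset of the interior of $K$. Taking the colimit over its small neighbourhoods, we see that
\begin{equation}\label{conn}
\Gamma(K',\rho F)\longrightarrow\Gamma(K',F_n)\quad\text{is $(n-d-1)$-connective,}
\end{equation}
where $d$ does not depend on $F$ or $n$. When $K'$ is a point, this shows that $\tau_{\leq n}\rho F\simeq F_n$ for all $n$. So $\rho$ is a section.

The functors $F\mapsto\Gamma(K',F_n)$ preserve filtered colimits. By \eqref{conn}, so does $F\mapsto\Gamma(K',\rho F)$. Every compact set $K'$ lies in the interior of some compact set $K$. Hence $\rho$ preserves filtered colimits, by Proposition \ref{facts}(iii).
\end{proof}

We do not know whether the converse of Theorem \ref{mT}(i) holds.

\section{The Hilbert cube}

Let $R$ be a non-zero commutative ring, let $I=[0,1]$ and $Q=I^{\mathbb{N}}$, and write $\C=\C_Q$. The sheaf $W$ below is a variant of Lurie's example \cite[Counterexample 6.5.4.8]{HTT}. The additional fact that we need is that its Verdier dual is the constant sheaf.

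\begin{lemma}\label{W}
There is a non-zero object $W\in\N_Q$ such that $\Map(G,\one)$ is contractible for every $G\in\C$ with $G\otimes W\simeq0$.
\end{lemma}
\begin{proof}
Let $T=R_{(0,1)}[1]\in\C_I$. Then $\Gamma(I,T)\simeq R$, and we choose a generator $\theta:\one\rightarrow T$. For every non-empty interval $V$ which is open in $I$, the map $\Gamma_c(V,T)\rightarrow\Gamma(I,T)$ is an equivalence, since $V\cap(0,1)$ is an open interval. Let $T_n\in\C$ be the tensor product of the pullbacks of $T$ along the first $n$ coordinates. Tensoring with the pullback of $\theta$ along the next coordinate gives $T_n\rightarrow T_{n+1}$. Put $W=\colim_nT_n$. As $T_n$ is $n$-connective, $W\in\N_Q$.

A {\em box} is a non-empty open set $B=V_1\times\cdots\times V_m\times I\times I\times\cdots$ in which each $V_i$ is an interval. By the K\"unneth formula for compactly supported cohomology, for $n\geq m$ the maps
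\[
\Gamma_c(B,T_n)\longrightarrow\Gamma(Q,T_n)\longrightarrow\Gamma(Q,T_{n+1})
\]
are equivalences between copies of $R$. Passing to the colimit, we get
\[
\Gamma_c(B,W)\simeq\Gamma(Q,W)\simeq R.
\]
In particular $W\neq0$.

Let $\omega$ be the value at $R$ of the right adjoint of the continuous functor $\Gamma(Q,-):\C\rightarrow D(R)$. Let $W'$ be the internal Hom from $W$ to $\omega$. Then $W'(B)\simeq R\!\Hom_R(\Gamma_c(B,W),R)$. So $W'(Q)\simeq R$, and the restriction $W'(Q)\rightarrow W'(B)$ is an equivalence for every box. The constant sheaf has the same two properties, because boxes are contractible. Hence a generator of $W'(Q)$ defines a morphism $\one\rightarrow W'$ which is an equivalence on all boxes.

The boxes form a basis, and a non-empty finite intersection of boxes is a box. By \v{C}ech descent, $\one\simeq W'$. Therefore $\Map(G,\one)\simeq\Map(G\otimes W,\omega)$ for every $G$, and the lemma follows.
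\end{proof}

\begin{corollary}
Suppose that $X$ contains a copy of $Q$, as does for example the infinite-dimensional torus. Then neither $D(X,R)$ nor $\Dh(X,R)$ is dualizable, and the category of hypersheaves of spectra on $X$ is not dualizable. Moreover neither $\X^{\mathrm{hyp}}$ nor $\X^{\mathrm{post}}$ is exponentiable.
\end{corollary}
\begin{proof}
The pushforward of $W$ is a non-zero object of $\N_X$, for any non-zero coefficient ring, and $Q$ has infinite cohomological dimension. Apply Theorems \ref{mA}, \ref{mB} and \ref{mT}.
\end{proof}

We can now prove Theorem C.

\begin{theorem}\label{mC}
Let $\mathcal{B}$ be a dualizable category. Every strongly continuous functor $F:\mathcal{B}\rightarrow D(Q,R)$ is zero. In particular $D(Q,R)$ has no non-zero compact object.
\end{theorem}
\begin{proof}
Write $\E=D(Q,R)$, and let $u:\C\rightarrow\E$ be the quotient functor. Let $\widetilde{F}:\C\otimes\mathcal{B}\rightarrow\E$ be the $\C$-linear extension of $F$. It is the composition of $\mathrm{id}\otimes F$ with the action $\C\otimes\E\rightarrow\E$. By Proposition \ref{rig}(ii) and (iii), its right adjoint $H$ is continuous and $\C$-linear.

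Since $\mathcal{B}$ is dualizable, composition with $u$ identifies with
\[
\Fun_{\C}(\C\otimes\mathcal{B},\C)\simeq\mathcal{B}^\vee\otimes\C\longrightarrow\mathcal{B}^\vee\otimes\E\simeq\Fun_{\C}(\C\otimes\mathcal{B},\E).
\]
Tensor products in $\mathrm{Pr}$ preserve localisations, so this functor is essentially surjective. Hence $\widetilde{F}\simeq uF'$ for some continuous $\C$-linear functor $F':\C\otimes\mathcal{B}\rightarrow\C$.

Put $G=F'H(\one)$. By linearity, $G\otimes W\simeq F'H(uW)\simeq0$. Since the unit of $\C$ is hypercomplete,
\[
\Map(H\one,H\one)\simeq\Map_{\E}(\widetilde{F}H\one,\one)\simeq\Map_{\E}(uG,\one)\simeq\Map_{\C}(G,\one).
\]
The last space is contractible by Lemma \ref{W}, so $H\one\simeq0$. Then $H(uE)\simeq E\otimes H\one\simeq0$ for every $E\in\C$. As $u$ is essentially surjective, $H=0$. Therefore $\widetilde{F}=0$ and $F=0$.

A compact object of $\E$ is the same as a strongly continuous functor $\Sp\rightarrow\E$, which gives the last assertion.
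\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Anel and D. Lejay, {\em Exponentiable higher toposes}, arXiv:1802.10425.

\bibitem{CM} D. Clausen and A. Mathew, {\em Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021), 981--1076.

\bibitem{Ef} A. I. Efimov, {\em $K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem{GR} D. Gaitsgory and N. Rozenblyum, {\em A study in derived algebraic geometry, Vol. I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{Hai} P. J. Haine, {\em Descent for sheaves on compact Hausdorff spaces}, arXiv:2210.00186.

\bibitem{Har} O. Harr, {\em Compact sheaves on a locally compact space}, arXiv:2309.12127.

\bibitem{He} L. He, {\em Refined proper descent for left completed sheaves on locally compact Hausdorff spaces}, arXiv:2610.25095.

\bibitem{KNP} A. Krause, T. Nikolaus and P. P\"utzst\"uck, {\em Sheaves on manifolds}, lecture notes, 2024.

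\bibitem{HTT} J. Lurie, {\em Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{SAG} J. Lurie, {\em Spectral algebraic geometry}, manuscript, 2018.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, {\em Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017), 994--1084.

\bibitem{N1} A. Neeman, {\em On the derived category of sheaves on a manifold}, Doc. Math. 6 (2001), 483--488.

\bibitem{N2} A. Neeman, {\em Non-left-complete derived categories}, Math. Res. Lett. 18 (2011), 827--832.

\bibitem{Ra} M. Ramzi, {\em Locally rigid $\infty$-categories}, arXiv:2410.21524.

\bibitem{Sp} N. Spaltenstein, {\em Resolutions of unbounded complexes}, Compositio Math. 65 (1988), 121--154.

\bibitem{Vo} M. Volpe, {\em The six operations in topology}, arXiv:2110.10212.

\end{thebibliography}

\end{document}
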